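\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lie}{\mathcal L_{Lie}}
\newcommand{\Cen}{\widehat{\mathcal C}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}

\title{Formal Paths and Formal Centers:\\ a Short Proof of the Structure Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Brudnyi's theorem that the formal paths attached to the equation $v'=\sum_{i\ge1}a_i(x)v^{i+1}$ are exactly the exponentials of Lie series. From it we derive his description of the group of formal centers.
\end{abstract}
\tableofcontents

\section{Introduction}

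Let $X$ be the space of sequences $a=(a_1,a_2,\dots)$ of complex functions in $L^\infty[0,T]$ with $\sup_i\|a_i\|_\infty^{1/i}<\infty$. An element $a\in X$ is a {\em center} if all small solutions of
\begin{equation}\label{ode}
\frac{dv}{dx}=\sum_{i=1}^\infty a_i(x)v^{i+1}
\end{equation}
take equal values at $0$ and $T$. The problem of recognizing centers is closely tied, through polar coordinates, to Poincar\'e's Center-Focus problem. Rescaling $x$, we take $T=1$.

Brudnyi [Br1] studies this problem by means of a group $G_f(X)$ of {\em formal paths}. His main theorem [Br1, Theorem 2.10] says that $\exp$ is a homeomorphism from the space of Lie series onto $G_f(X)$. On this basis he finds the Lie algebra of the subgroup of formal centers, splits $G_f(X)$ over the subgroup coming from Abel equations, and shows that piecewise linear centers are dense among formal centers. We prove all these statements, using only calculus and the existence and uniqueness theorem for ODEs.

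The main theorem has two halves. The first is Chen's theorem [C] that the logarithm of a path is a Lie series. It contains the Campbell-Hausdorff theorem, and [Br1] quotes it. The proofs known to us take one of three routes:
\begin{itemize}
\item shuffle relations, followed by the Ree or Friedrichs criterion for Lie elements [R], [Re];
\item the formula for the differential of $\exp$, followed by its inversion [M], [D], [FV];
\item an algebraic induction for $\log(e^Xe^Y)$ [E], [Ho], after which general paths must still be reached by approximation. (In [Ho], Eichler's two pages [E] are named as presumably the shortest self-contained proof for $e^Xe^Y$.)
\end{itemize}
We need none of these tools. Let $D$ be the derivation that multiplies a monomial by its degree. One application of the Leibniz rule shows that $(Dg)g^{-1}$ is a Lie series for every path $g$. Now {\em traverse the path $m$ times}. The resulting Lie series depends polynomially on $m$, and the coefficient of $m$ is $D\log g$. Hence $\log g$ is a Lie series.

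The map $g\mapsto(Dg)g^{-1}$ is the well-known Dynkin operator, see [EGP], [MP]. The closest earlier argument is in [LSS, section 4]. It also starts from the fact that this map sends $e^Xe^Y$ to a Lie series, but reaches the logarithm through shuffle identities and a Lie criterion. Interpolating integer powers by polynomials is a standard device for unipotent groups. Our contribution is to notice that this device makes the passage to the logarithm immediate; we have not seen this combination elsewhere.

The second half says that paths approximate the exponential of every Lie series. In [Br1] it is proved with Zariski closures in nilpotent quotients; for paths in $\mathbb R^d$ it follows from the Chen--Chow theorem [FV, Theorem 7.28]. We use instead the opening step of the von Neumann--Cartan closed subgroup theorem (see [Ha, Chapter 3]), which for formal series needs no estimates.

Section 2 recalls the definitions and proves the main theorem. The whole proof is in 2.2.2. Section 3 treats formal centers. The further results of [Br1], such as those on lower central series and on subfields of $\Co$, are not discussed.

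\section{Formal Paths}
\subsection{Paths as Noncommutative Series}

{\bf 2.1.1.} Take free noncommuting variables $X_1,X_2,\dots$ with $\deg X_i=i$. (Our $X_i$ is $X_it^i$ in [Br1].) The monomials of degree $n$ span a finite-dimensional complex space $V_n$. The algebra $\A=\prod_{n\ge0}V_n$ of series $f=\sum f_n$, $f_n\in V_n$, has unit $I$ and carries the topology of coefficientwise convergence. Put
$$
\LL_G=\{f\in\A: f_0=0\},\qquad G=I+\LL_G .
$$
Each coefficient of a product, an inverse, an exponential or a logarithm is a polynomial in finitely many coefficients of the arguments. So $G$ is a topological group, and $\exp:\LL_G\to G$ is a homeomorphism with inverse $\log$.

Let $L_n\subset V_n$ be spanned by $X_n$ and the iterated commutators of the $X_i$ of total degree $n$. The space of {\em Lie series} $\Lie=\prod_{n\ge1}L_n$ is the smallest closed Lie subalgebra of $\A$ containing all $X_i$.

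\medskip
{\bf 2.1.2.} For $a\in X$ the problem
\begin{equation}\label{lin}
F'=AF,\qquad F(0)=I,\qquad A(x)=\sum_{i\ge1}a_i(x)X_i,
\end{equation}
has a unique solution $F_a:[0,1]\to G$ with Lipschitz coefficients, found by integrating degree by degree. (Equations with $x$-derivatives hold almost everywhere.) Set $E(a)=F_a(1)$. The coefficient of $X_{i_k}\cdots X_{i_1}$ in $E(a)$ is the iterated integral
$$
\int_{0\le s_1\le\dots\le s_k\le1}a_{i_k}(s_k)\cdots a_{i_1}(s_1)\,ds_1\cdots ds_k .
$$
By uniqueness, running first $b$ and then $a$ at double speed gives $E(a)E(b)$, and the sequence $-a(1-x)$ gives $E(a)^{-1}$. Thus $G(X):=E(X)$ is a subgroup of $G$, the {\em group of paths}. Its closure $G_f(X)$ is the {\em group of formal paths}. Equivalently, $G_f(X)$ is the completion of $G(X)$ with respect to convergence of all iterated integrals.

Constant coefficients show that $e^{cX_i}\in G(X)$ for $c\in\Co$, $i\in\N$. These elements generate the group $G(X_{rect})$ of {\em rectangular paths}.

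\subsection{The Lie Algebra of Formal Paths}

{\bf 2.2.1.} The following statement comprises Theorem 2.10 and Remark 2.13 of [Br1].

\begin{Th}\label{main}
The map $\exp$ restricts to a homeomorphism of $\Lie$ onto $G_f(X)$. Moreover, $G(X_{rect})$ is dense in $G_f(X)$.
\end{Th}

{\bf 2.2.2. Proof of Theorem \ref{main}.} We use one lemma for each inclusion.

\begin{Lm}\label{chen}
If $g\in G(X)$, then $\log g\in\Lie$.
\end{Lm}
{\bf Proof.} The map $Df=\sum nf_n$ is a derivation of $\A$. For $h\in G$ put $\delta(h)=(Dh)h^{-1}$. If $F$ solves (\ref{lin}), then $(F^{-1})'=-F^{-1}A$, so $Y=\delta(F)$ satisfies $Y(0)=0$ and
$$
Y'=D(AF)F^{-1}-(DF)F^{-1}A=DA+[A,Y].
$$
In degree $n$ this reads $Y_n'=na_nX_n+\sum_{i<n}a_i[X_i,Y_{n-i}]$, so $Y_n(x)\in L_n$ by induction. Hence $\delta(G(X))\subset\Lie$.

Now let $g=e^u\in G(X)$. The component of degree $n$ of
$$
\delta(e^{su})=s\,Du+O(s^2)
$$
is a polynomial in $s$. Its image in $V_n/L_n$ vanishes at every $s=m\in\N$, because $e^{mu}=g^m\in G(X)$. So this image vanishes identically, and the coefficient of $s$ gives $nu_n\in L_n$.\hfill$\Box$

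\medskip
For a closed subgroup $H\subset G$ put
$$
\LL(H)=\{u\in\LL_G: e^{cu}\in H\ \text{for all}\ c\in\Co\}.
$$

\begin{Lm}\label{closed}
$\LL(H)$ is a closed Lie subalgebra of $\LL_G$.
\end{Lm}
{\bf Proof.} The set $\LL(H)$ is closed and stable under scalars. Let $u,v\in\LL(H)$. Since $\log(e^{su}e^{sv})=s(u+v)+O(s^2)$ in each degree,
$$
e^{c(u+v)}=\lim_{m\to\infty}\bigl(e^{cu/m}e^{cv/m}\bigr)^m\in H .
$$
So $\LL(H)$ is a linear space. As $e^{su}$ normalizes $H$, we have $e^{su}ve^{-su}\in\LL(H)$ for all $s$. Differentiating at $s=0$ gives $[u,v]\in\LL(H)$.\hfill$\Box$

\medskip
Let $H$ be the closure of $G(X_{rect})$. Then $\LL(H)$ contains all $X_i$, so it contains $\Lie$ by Lemma \ref{closed}. The set $\exp\Lie$ is closed, so it contains $G_f(X)$ by Lemma \ref{chen}. Therefore
$$
\exp\Lie\subset H\subset G_f(X)\subset\exp\Lie ,
$$
and the theorem is proved.\hfill$\Box$

\subsection{Complements}

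\begin{R}\label{two}
{\rm Let $X^k\subset X$ be given by $a_i=0$ for $i>k$. Let $G_f(X^k)$ be the closure of $E(X^k)$, and $\Lie^k$ the space of Lie series in $X_1,\dots,X_k$. The same proof, with the variables $X_i$, $i>k$, omitted, gives $G_f(X^k)=\exp\Lie^k$. The case $k=2$ is that of Abel equations.}
\end{R}

\begin{R}\label{normal}
{\rm The last step in the proof of Lemma \ref{closed} uses only that the elements $e^{su}$ normalize $H$. Hence $\LL(H)$ is a closed ideal of $\Lie$ whenever $H$ is a closed normal subgroup of $G_f(X)$.}
\end{R}

\begin{R}
{\rm Proposition 2.11 of [Br1] shows that a formal path agrees with a rectangular one up to any prescribed degree. We do not need this, but it follows from Theorem \ref{main} by the classical commutator argument. Let $M_n$ consist of those $p\in V_n$ such that, for each $c\in\Co$, the group $G(X_{rect})$ contains an element $I+cp+\cdots$, where the dots stand for terms of degree $>n$. Products show that $M_n$ is a linear space, and group commutators show that $[M_i,M_j]\subset M_{i+j}$. As $X_n\in M_n$, we get $L_n\subset M_n$. Suppose that $g\in G_f(X)$ and $h\in G(X_{rect})$ agree in degrees $<n$. Then $h^{-1}g=I+p+\cdots$ with $p=(\log (h^{-1}g))_n\in L_n$. Multiplying $h$ on the right by a rectangular path $I+p+\cdots$ gives agreement in degree $n$ as well.}
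\end{R}

\section{Formal Centers}
\subsection{The First Return Map}

Let $G[[r]]$ be the group of formal series $r+O(r^2)$ under composition, with coefficientwise convergence. The solution $v(x,r)$ of (\ref{ode}) with $v(0,r)=r$ is holomorphic for small $r$, and its Taylor coefficients are Lipschitz in $x$. The {\em first return map} is $P(a)=v(1,\cdot)\in G[[r]]$. Thus $a$ is a center exactly when $P(a)=r$.

Instead of the operator algebra of [Br1, section 3.1] we use the classical action by vector fields, cf.\ [Br1, Remark 3.5] and [Br2]. The operators
\begin{equation}\label{witt}
e_i=-r^{i+1}\frac{d}{dr}\qquad\text{satisfy}\qquad[e_i,e_j]=(i-j)e_{i+j}.
\end{equation}
Since $e_i$ raises degrees by $i$, the rule $X_i\mapsto e_i$ defines a continuous representation $\rho$ of $\A$ on $\Co[[r]]$, which commutes with $\exp$ and $\log$.

\begin{Proposition}\label{return}
There is a unique continuous homomorphism $\widehat P:G_f(X)\to G[[r]]$ with $\widehat P\circ E=P$. It satisfies
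\begin{equation}\label{subst}
\rho(g)h=h\circ\widehat P(g)^{-1},\qquad g\in G_f(X),\ h\in\Co[[r]].
\end{equation}
\end{Proposition}
{\bf Proof.} By (\ref{lin}), the series $\phi(x,\cdot)=\rho(F_a(x))h$ satisfies
$$
\partial_x\phi+\Bigl(\sum_i a_i(x)r^{i+1}\Bigr)\partial_r\phi=0 .
$$
By the chain rule the formal series $\phi(x,v(x,r))$ does not depend on $x$. Hence $(\rho(E(a))h)\circ P(a)=h$. Define $\widehat P(g)$ as the inverse of $\rho(g)r$ in $G[[r]]$. Then $\widehat P$ is continuous, $\widehat P\circ E=P$, and (\ref{subst}) holds on $G(X)$. Density of $G(X)$ gives uniqueness and extends (\ref{subst}) to $G_f(X)$. Finally, (\ref{subst}) shows that $\widehat P$ is multiplicative.\hfill$\Box$

\subsection{Structure of the Group of Formal Centers}

{\bf 3.2.1.} The {\em group of formal centers} is $\Cen_f=\ker\widehat P$. Its subgroup $\Cen=\Cen_f\cap G(X)$ is the image under $E$ of the set of centers. Let $\Lambda\subset\Lie$ be the space of series $\sum c_iX_i$, $c_i\in\Co$. The group $PL$ generated by $\exp\Lambda$ is the group of {\em piecewise linear paths}. Let $\mathcal N$ be the closed ideal of $\Lie$ generated by
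$$
s_i=X_i-\frac{1}{i-2}[X_{i-1},X_1],\qquad i\ge3 .
$$
Finally, put\footnote{For $k\ge2$ the constants printed in [Br1, section 3.3.1] differ from these by $(-1)^k$. Our sign is the one that results from [Br1, Lemma 3.2].}
$$
\gamma_{i_1,\dots,i_k}=\prod_{j=1}^{k-1}(i_j-i_{j+1}-\dots-i_k),\qquad\gamma_n=1 .
$$
The next theorem gathers the results on centers announced in the introduction of [Br1]; see section 3.3.1 and Propositions 3.6, 3.9 and 3.14 there.

\begin{Th}\label{centers}
\begin{itemize}
\item[(1)] The map $\exp$ is a homeomorphism onto $\Cen_f$ from the Lie algebra of series
$$
u=\sum c_{i_1,\dots,i_k}[X_{i_1},[\cdots,[X_{i_{k-1}},X_{i_k}]\cdots]]
$$
such that $\sum_{i_1+\dots+i_k=n}c_{i_1,\dots,i_k}\gamma_{i_1,\dots,i_k}=0$ for all $n\in\N$.
\item[(2)] $G_f(X)=\exp\mathcal N\rtimes G_f(X^2)$ and $\exp\mathcal N\subset\Cen_f$. The group $\exp\mathcal N$ is the smallest closed normal subgroup of $G_f(X)$ containing all $e^{cs_i}$, $c\in\Co$, $i\ge3$.
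\item[(3)] $\Cen_f\cap PL$ is dense in $\Cen_f$. It is generated by those of its elements that have the form $e^ae^be^{-c}$ with $a,b,c\in\Lambda$.
\item[(4)] $\Cen$ is dense in $\Cen_f$.
\end{itemize}
\end{Th}

The maps $\pi_2$ and $\Pi$ below, and the telescoping product in (3), are taken from [Br1]. For (4), that paper quotes an earlier theorem on continuous sections of $\widehat P$. We write down a section directly, using the familiar rescaling $f(xr)/x$.

\medskip
{\bf 3.2.2. Proof of Theorem \ref{centers}.} (1) By the Jacobi identity, every $u\in\Lie$ can be expanded in the displayed brackets. Let $\lambda_n(u)$ be the $n$th sum in (1). By (\ref{witt}),
\begin{equation}\label{lambda}
\rho(u)=\sum_n\lambda_n(u)e_n,\qquad \rho(u)r=-\sum_n\lambda_n(u)r^{n+1}.
\end{equation}
In particular, $\lambda_n$ is a well-defined continuous linear functional. By (\ref{subst}) and (\ref{lambda}),
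$$
e^u\in\Cen_f\iff\rho(e^u)=id\iff\rho(u)=0\iff\lambda_n(u)=0\ \text{for all}\ n .
$$
Now apply Theorem \ref{main}.

\smallskip
(2) Put $R_1=X_1$, $R_2=X_2$ and $R_i=[R_{i-1},X_1]/(i-2)$ for $i\ge3$. The substitution $X_i\mapsto R_i$ preserves degrees, so it defines a continuous endomorphism $\pi_2$ of $\A$. It retracts $\Lie$ onto $\Lie^2$ and annihilates each $s_i$, hence all of $\mathcal N$. By induction,
$$
X_i-R_i=s_i+\frac1{i-2}[X_{i-1}-R_{i-1},X_1]\in\mathcal N,\qquad i\ge3 .
$$
As $\mathcal N$ is a closed ideal, $u-\pi_2(u)\in\mathcal N$ for all $u\in\Lie$. Therefore $\mathcal N=\Lie\cap\ker\pi_2$.

Since $\pi_2$ commutes with $\exp$, Theorem \ref{main} and Remark \ref{two} show that it retracts the group $G_f(X)$ onto $G_f(X^2)$, with kernel $\exp\mathcal N$. This is the required splitting. By (\ref{witt}), $\rho(s_i)=0$, so $\rho(\mathcal N)=0$ and $\exp\mathcal N\subset\Cen_f$. If a closed normal subgroup $H$ contains all $e^{cs_i}$, then $\LL(H)\supset\mathcal N$ by Remark \ref{normal}, so $H\supset\exp\mathcal N$.

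\smallskip
(3) Put $\Pi(u)=\sum\lambda_n(u)X_n$ and $\sigma(g)=\exp\Pi(\log g)$. The map $\sigma:G_f(X)\to\exp\Lambda$ is continuous, equals $I$ on $\Cen_f$, and satisfies $\rho(\sigma(g))=\rho(g)$ by (\ref{lambda}). So $g\mapsto g\,\sigma(g)^{-1}$ is a continuous retraction of $G_f(X)$ onto $\Cen_f$ that maps $PL$ into itself. By Theorem \ref{main}, $PL$ is dense in $G_f(X)$. Hence $\Cen_f\cap PL$ is dense in $\Cen_f$.

Let $g=g_1\cdots g_n\in\Cen_f$ with $g_j\in\exp\Lambda$, and put $h_j=\sigma(g_1\cdots g_j)$. Then $h_0=h_n=I$, and
$$
g=(h_0g_1h_1^{-1})(h_1g_2h_2^{-1})\cdots(h_{n-1}g_nh_n^{-1}).
$$
Each factor has the required form and is sent to $id$ by $\rho$.

\smallskip
(4) For a convergent $f\in G[[r]]$ consider the convergent series
$$
w=(rf'-f)\circ f^{-1}=\sum_{i\ge1}w_ir^{i+1},
$$
and define $b^f\in X$ by $b^f_i(x)=w_ix^{i-1}$. For small $r$ the function $v(x)=f(xr)/x$ satisfies $v(0)=r$, $v(1)=f(r)$ and
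$$
v'=\frac{w(xv)}{x^2}=\sum_{i\ge1}b^f_i(x)v^{i+1}.
$$
Thus $P(b^f)=f$. Each coefficient of $E(b^f)-I$ is a fixed multiple of a nonconstant monomial in the $w_i$. If $f\to r$ coefficientwise, then each $w_i\to0$, and so $E(b^f)\to I$.

Given $g\in\Cen_f$, choose $g_m\in G(X)$ with $g_m\to g$. The first return maps $f_m=\widehat P(g_m)$ are convergent series and tend to $r$. The elements $g_mE(b^{f_m})^{-1}$ therefore lie in $\Cen$ and tend to $g$.\hfill$\Box$

\end{document}
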